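\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cL}{\mathcal L}
\newcommand{\lw}{\underline w}
\newcommand{\uw}{\overline w}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Self-similar solutions of the Keller--Segel model]{An elementary construction\\ of large self-similar solutions\\ of the parabolic-elliptic Keller--Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biler, Karch and Wakui proved that the parabolic-elliptic Keller--Segel system in dimension $d\ge3$ has a smooth self-similar solution starting from $\eps$ times the Chandrasekhar solution, for each $\eps\in(0,1)$. We give a short, self-contained proof, which traps a solution of the profile equation between two explicit rational functions. It also yields explicit two-sided bounds for the mass of the profile.
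\end{abstract}

\maketitle

\section{Statement of the problem}

This note concerns the Keller--Segel system
\begin{equation}\label{KS}
u_t-\Delta u+\nabla\cdot(u\nabla\psi)=0,\qquad -\Delta\psi=u,\qquad t>0,\ \ x\in\R^d,
\end{equation}
in dimension $d\ge3$. Its \emph{self-similar solutions} are those left unchanged when $u$ and $\psi$ are replaced by $\lambda^2u(\lambda^2t,\lambda x)$ and $\psi(\lambda^2t,\lambda x)$, $\lambda>0$. Equivalently,
\begin{equation}\label{ss}
u(t,x)=\frac1t\,U\Big(\frac{x}{\sqrt t}\Big),\qquad \psi(t,x)=\Psi\Big(\frac{x}{\sqrt t}\Big).
\end{equation}
A singular example is the Chandrasekhar steady state $u_C(x)=2(d-2)|x|^{-2}$. We write $\sigma_d$ for the area of the unit sphere in $\R^d$, and $E_d(x)=\frac{1}{(d-2)\sigma_d}|x|^{2-d}$ for the Newtonian kernel. Our purpose is to give a simple proof of the main result of \cite{BKW}.

\begin{theorem}[Biler, Karch, Wakui]\label{main}
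Let $d\ge3$ and $0<\eps<1$. There is a classical solution of system \eqref{KS} of the form \eqref{ss} with the initial datum $u_0=\eps u_C$. Its profile $U\in C^\infty(\R^d)\cap L^\infty(\R^d)$ is positive and radial, $\nabla\Psi=\nabla E_d*U$, and
\begin{equation}\label{conc}
\sup_{R>0}R^{2-d}\!\int_{\{|x|<R\}}\!U\dd x\le2\sigma_d\eps,\qquad
\lim_{R\to\infty}R^{2-d}\!\int_{\{|x|<R\}}\!U\dd x=2\sigma_d\eps.
\end{equation}
\end{theorem}

The initial datum is attained in $L^1_{\rm loc}(\R^d)$ and uniformly outside each neighborhood of the origin. The proof gives more than \eqref{conc}: for every $R>0$,
\begin{equation}\label{explicit}
\frac{2\sigma_d\eps\,R^2}{R^2+2d+4}<R^{2-d}\int_{\{|x|<R\}}U\dd x<\frac{2\sigma_d\eps\,R^2}{R^2+2(d-2)(1-\eps)}.
\end{equation}
It also shows that $U<\frac{d}{(d-2)(1-\eps)}$ on $\R^d$.

Earlier work is discussed in Section \ref{sec:review}. In Section \ref{sec:ideas}, the problem is reduced to an equation on the half-line. The barriers are introduced in Section \ref{sec:barriers}, and a solution between them is found in Section \ref{sec:existence}. Section \ref{sec:end} completes the proof of Theorem \ref{main}.

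\section{Review of earlier results on self-similar solutions}\label{sec:review}

System \eqref{KS} models both chemotactic aggregation and clouds of self-gravitating particles. For small data homogeneous of degree $-2$, self-similar solutions are obtained by contraction arguments in scaling invariant spaces; see \cite[Section 2]{BKW} for a survey. The point of Theorem \ref{main} is that it covers every $\eps<1$.

The proof in \cite{BKW} goes through the evolution problem. The datum is truncated, and the global existence theorem in Morrey spaces from \cite{BKP} is applied. A comparison principle for a singular parabolic equation and Schauder estimates then allow one to remove the truncation. Finally, boundedness of the profile at the origin is derived with the help of Bessel semigroups and confluent hypergeometric functions. None of these steps is needed below. A direct study of the profile equation is described in \cite[Section 6]{BKW} as delicate, because of its singular coefficients. An earlier result on large self-similar solutions, which we know only through the reference to it in \cite{BKW}, is due to Senba \cite[Theorem 3]{S}.

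The closest recent work is that of Luongo and Pappalettera \cite{LP} on nonuniqueness for $3\le d\le9$. They study the profile equation with a prescribed value at the origin, and prove global existence, smoothness and decay of its solutions. They analyze large central values by rescaling to the stationary equation, to which they apply the Poincar\'e--Bendixson and Bendixson--Dulac theorems. To reach Theorem \ref{main} along that route, one has to control the coefficient of $|x|^{-2}$ at infinity as a function of the central value, and to prove the bound in \eqref{conc}. Our barriers give the coefficient and the bound at once, with no limit problem and no phase plane analysis.

Several of our ingredients are borrowed. The radial mass function is used in \cite{BHN}, to which, as far as we know, the use of rational barriers for the evolution problem also goes back. The averaged density $w$ appears in \cite{BCKSV}, and our barriers have the same shape as the explicit \emph{backward} self-similar solution in that paper. The variable $|x|^2$ is customary for $d=2$, see e.g.\ \cite{BCD}. The first order equation \eqref{first} and the use of l'Hospital's rule in Lemma \ref{lem:tail} come, up to a change of variable, from \cite[Section 6]{BKW}. Shooting between strict barriers is an instance of Wa\.zewski's principle \cite{W}. What this note adds is the observation that identity \eqref{identity} provides an ordered pair of barriers with the same prescribed behavior at infinity in the whole range $0<\eps<1$. No result of the papers just mentioned is used in the proof.

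\section{Reduction of the problem and idea of the proof}\label{sec:ideas}

We look for the profile in the form $U(x)=f(s)$, where $s=|x|^2$ and $f\in C^\infty([0,\infty))$. Put
\begin{equation}\label{def}
w(s)=(Af)(s):=\int_0^1f(s\tau^2)\,\tau^{d-1}\dd\tau,\qquad \Psi(x)=-\frac12\int_0^{|x|^2}w(s)\dd s.
\end{equation}
Then $w$ is smooth on $[0,\infty)$, and $U,\Psi\in C^\infty(\R^d)$. Using polar coordinates, and integrating $\partial_\tau\big(\tau^df(s\tau^2)\big)$ over $[0,1]$, we get, respectively,
\begin{equation}\label{mass}
\int_{\{|x|<R\}}U\dd x=\sigma_dR^d\,w(R^2)\qquad\text{and}\qquad f=d\,w+2sw'.
\end{equation}
Since $\nabla\Psi=-xw$, the second relation says that $-\Delta\Psi=U$. For functions \eqref{ss}, the first equation in \eqref{KS} amounts to the vanishing of
\begin{align*}
&\Delta U+\frac x2\cdot\nabla U+U-\nabla\cdot(U\nabla\Psi)\\
&\qquad=\nabla\cdot\Big(\nabla U+\frac x2\,U-U\nabla\Psi+\frac{d-2}{2}\nabla\Psi\Big)\\
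&\qquad=\nabla\cdot\Big(\frac x2\,\big[4f'+(1+2w)f-(d-2)w\big]\Big).
\end{align*}
Hence \eqref{ss} is a classical solution of system \eqref{KS} as soon as
\begin{equation}\label{first}
4f'+(1+2w)f=(d-2)w,\qquad w=Af,\qquad s\ge0.
\end{equation}
Substituting $f=d\,w+2sw'$ into \eqref{first} and dividing by $2$, we obtain
\begin{equation}\label{second}
\cL[w]:=4sw''+(2d+4+s+2sw)\,w'+w+d\,w^2=0,\qquad s\ge0.
\end{equation}

We use both forms of the equation. Form \eqref{first} has no singular coefficient, so it gives existence, positivity and smoothness directly. Form \eqref{second} is local, so it is suited to comparison. By \eqref{mass}, relations \eqref{conc} mean that $sw(s)\le2\eps$ and $sw(s)\to2\eps$ as $s\to\infty$. Both hold if $w$ lies between two functions of the form $2\eps/(s+c)$ with $c>0$, and we shall choose $f(0)$ so that it does.

\section{Comparison with explicit barriers}\label{sec:barriers}

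Fix $\eps\in(0,1)$. For $c>0$, substitution into \eqref{second} gives
\begin{equation}\label{identity}
\begin{split}
\frac{(s+c)^3}{2\eps}\,\cL\Big[\frac{2\eps}{s+c}\Big]
&=(8-4\eps)s+(s+c)(c-2d-4+2d\eps)\\
&=\big(c-2(d-2)(1-\eps)\big)s+c\,(c-2d-4+2d\eps).
\end{split}
\end{equation}
Accordingly, we set
\[
b=2(d-2)(1-\eps),\qquad B=2d+4,\qquad \uw(s)=\frac{2\eps}{s+b},\qquad \lw(s)=\frac{2\eps}{s+B},
\]
so that $0<b<B$. The right-hand side of \eqref{identity} equals $-4b(2-\eps)$ for $c=b$, and $(B-b)s+2d\eps B$ for $c=B$. Therefore
\begin{equation}\label{signs}
\lw<\uw\qquad\text{and}\qquad\cL[\uw]<0<\cL[\lw]\qquad\text{on }[0,\infty).
\end{equation}
As a consequence, a solution which reaches one of the barriers must cross it.

\begin{lemma}\label{lem:cross}
Let $w\in C^2([0,\infty))$ solve \eqref{second}, let $s_0\ge0$, and assume that $\lw<w<\uw$ on the (possibly empty) interval $[0,s_0)$. If $w(s_0)=\uw(s_0)$, then $w'(s_0)>\uw'(s_0)$. If $w(s_0)=\lw(s_0)$, then $w'(s_0)<\lw'(s_0)$.
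\end{lemma}

\begin{proof}
Let $z=w-\uw$ in the first case and $z=\lw-w$ in the second. Then $z<0$ on $[0,s_0)$ and $z(s_0)=0$, and we have to show that $z'(s_0)>0$. Since $w$ agrees with the barrier at $s_0$, relations \eqref{second} and \eqref{signs} give
\[
4s_0z''(s_0)+\big(2d+4+s_0+2s_0w(s_0)\big)z'(s_0)>0.
\]
For $s_0=0$, this is the claim. For $s_0>0$, we have $z'(s_0)\ge0$. Equality would imply $z''(s_0)>0$, hence $z>0$ just to the left of $s_0$, which is false.
\end{proof}

\begin{remark}
The role of the assumption $\eps<1$ is to make $b$ positive. For $\eps=1$, the upper barrier becomes $2/s$, which is the function $w$ associated with $u_C$.
\end{remark}

\section{Existence of the self-similar profile}\label{sec:existence}

Put $K=2d/b$. We first solve equation \eqref{first} with a given value at the origin.

\begin{lemma}\label{lem:ivp}
For each $a\in(0,K)$, equation \eqref{first} has a solution $f_a\in C^\infty([0,\infty))$ with $f_a(0)=a$ and $0<f_a<K$. The functions $f_a$ and $w_a=Af_a$ depend continuously on $a$, uniformly on bounded intervals.
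\end{lemma}

\begin{proof}
For $f\in C([0,\infty))$, let $\tilde f=\min\{\max\{f,0\},K\}$ and
\[
F[f]=\tfrac14\big((d-2)A\tilde f-(1+2A\tilde f)\tilde f\,\big).
\]
The function $F[f]$ is bounded and continuous, and there is $L=L(d,K)>0$ such that $|F[f](s)-F[g](s)|\le L\max_{[0,s]}|f-g|$ for all $f$, $g$ and $s$. Hence the map $f\mapsto a+\int_0^sF[f](\rho)\dd\rho$ is a contraction, with constant $\frac12$, on the Banach space of continuous functions with finite norm $\|f\|=\sup_{s\ge0}{\rm e}^{-2Ls}|f(s)|$. Its fixed point $f_a$ is of class $C^1$, and $\|f_a-f_{a'}\|\le2|a-a'|$. This gives the continuous dependence.

Suppose that $f_a$ reaches $0$ or $K$, for the first time at $s_0>0$. Then \eqref{first} holds on $[0,s_0]$, and $0<w_a(s_0)<K/d$. If $f_a(s_0)=0$, then $4f_a'(s_0)=(d-2)w_a(s_0)>0$. If $f_a(s_0)=K$, then $4f_a'(s_0)<(d-2)K/d-K<0$. Both contradict $0<f_a<K$ on $[0,s_0)$. Thus $0<f_a<K$ everywhere, and $f_a$ solves \eqref{first}.

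Finally, if $f_a\in C^k([0,\infty))$, then $w_a\in C^k([0,\infty))$ by \eqref{def}, and so $f_a\in C^{k+1}([0,\infty))$ by \eqref{first}.
\end{proof}

\begin{proposition}\label{prop:trap}
There exists $a\in(0,K)$ such that $\lw<w_a<\uw$ on $[0,\infty)$.
\end{proposition}

\begin{proof}
Consider the following subsets of $(0,K)$:
\begin{align*}
I_+&=\{a:\ \text{for some }s\ge0,\ \ w_a(s)>\uw(s)\ \text{ and }\ w_a>\lw\text{ on }[0,s]\},\\
I_-&=\{a:\ \text{for some }s\ge0,\ \ w_a(s)<\lw(s)\ \text{ and }\ w_a<\uw\text{ on }[0,s]\}.
\end{align*}
They are open by Lemma \ref{lem:ivp}. They are disjoint, because the two conditions contradict each other at the smaller of the two points $s$. Since $w_a(0)=a/d$, the choice $s=0$ shows that $(\eps K,K)\subset I_+$ and $(0,2d\eps/B)\subset I_-$. The interval $(0,K)$ is connected, so it contains a point $a\notin I_+\cup I_-$.

For this $a$, we have $\lw(0)\le w_a(0)\le\uw(0)$. If $w_a$ met one of the barriers, then by Lemma \ref{lem:cross} it would cross that barrier at the first meeting point $s_0\ge0$. Taking $s$ slightly larger than $s_0$, we would get $a\in I_+\cup I_-$. Hence $w_a$ stays strictly between $\lw$ and $\uw$.
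\end{proof}

\section{Behavior of the profile at infinity}\label{sec:end}

From now on, $f=f_a$ and $w=w_a$, with $a$ given by Proposition \ref{prop:trap}. In particular, $sw(s)\to2\eps$ as $s\to\infty$.

\begin{lemma}\label{lem:tail}
We have $\lim_{s\to\infty}sf(s)=2\eps(d-2)$.
\end{lemma}

\begin{proof}
Let $G(s)=\exp\big(\frac14\int_0^s(1+2w(\rho))\dd\rho\big)\ge{\rm e}^{s/4}$. Equation \eqref{first} reads $4(Gf)'=(d-2)wG$. Since $G(s)/s\to\infty$, l'Hospital's rule yields
\[
\lim_{s\to\infty}sf(s)=\lim_{s\to\infty}\frac{(Gf)'}{(G/s)'}=\lim_{s\to\infty}\frac{(d-2)\,sw(s)}{1+2w(s)-4/s}=2\eps(d-2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U(x)=f(|x|^2)$, and define $\Psi$ by \eqref{def}. By Lemma \ref{lem:ivp}, the profile $U$ is smooth and $0<U<K=\frac{d}{(d-2)(1-\eps)}$. By Section \ref{sec:ideas}, formulas \eqref{ss} define a classical solution of system \eqref{KS}. In view of \eqref{mass}, the inequalities $\lw<w<\uw$ are exactly \eqref{explicit}, and they imply \eqref{conc}.

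Next, $|x|^2u(t,x)=sf(s)$ with $s=|x|^2/t$. Lemma \ref{lem:tail} therefore shows that $u(t,x)\le C|x|^{-2}$, and that $u(t,\cdot)\to\eps u_C$ as $t\to0$, uniformly on $\{|x|\ge\delta\}$ for each $\delta>0$. Since $d\ge3$, dominated convergence gives the same limit in $L^1_{\rm loc}(\R^d)$.

It remains to identify $\nabla\Psi$. The integral $\nabla E_d*U$ converges absolutely, because $\nabla E_d(x)=-\sigma_d^{-1}x|x|^{-d}$ and $U(y)\le C(1+|y|^2)^{-1}$. By Newton's classical theorem on spherical shells, the mean of $\nabla E_d(x-y)$ over the sphere $\{|y|=\rho\}$ equals $\nabla E_d(x)$ for $\rho<|x|$, and vanishes for $\rho>|x|$. Hence, by \eqref{mass},
\[
(\nabla E_d*U)(x)=\nabla E_d(x)\int_{\{|y|<|x|\}}U\dd y=-x\,w(|x|^2)=\nabla\Psi(x)
\]
for $x\ne0$. At $x=0$, both sides vanish by symmetry.
\end{proof}

\end{document}
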